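\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Non commutative scattering: the inverse problem for quaternionic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional calculus of \cite{cgss} was motivated by the evolution operator of the quaternionic Schr\"odinger equation. The scattering matrix of this evolution is known to be complex. In this paper we show that a compactly supported quaternionic potential is nevertheless determined, up to a constant gauge rotation, by the cross sections at a single energy, if weak ordinary potentials may be placed in a small ball outside the target. No complex scatterer, local or not, reproduces these data. The auxiliary potentials cannot be omitted: in contrast with the complex case, there are compactly supported quaternionic potentials which are exactly transparent at a given energy.
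\end{abstract}

\section{Introduction}

Let $Q$ be a function on $\rr^3$ with values in the imaginary quaternions, and let $T=-i\Delta+Q$ act on the left on $L^2(\rr^3,\hh)$. The equation $\partial_t\Psi=-T\Psi$ is the Schr\"odinger equation of quaternionic quantum mechanics, \cite{adler}. The wish to give a meaning to exponentials such as $e^{-tT}$ motivated the functional calculus of Colombo, Gentili, Sabadini and Struppa, \cite{cgss}. The evolution operator and the spectral theorem have since been obtained, \cite{cs}, \cite{ack}, and one can now ask what this evolution allows an observer to learn about $Q$. Peres, \cite{peres}, proposed to look for non commuting scattering phases, and experiments were performed, \cite{kaiser}, \cite{procopio}. Adler showed, however, that the scattering matrix is always complex, \cite{adler88}, \cite{adler}, and concluded that a test has to reach the near zone, \cite{adler17}. Indeed, at a given energy the quaternionic part of the wave decays exponentially, and its effect is reproduced exactly by a nonlocal complex potential.

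In this paper we solve the inverse scattering problem for $T$ at a fixed energy, for experiments in which an ordinary real potential, which we call a probe, may be put near the target. The probes can be arbitrarily weak and confined to an arbitrarily small ball. We prove that the cross sections, for any open set of directions, determine $Q$ up to the substitution $Q\mapsto e^{i\theta}Qe^{-i\theta}$ with $\theta$ constant, which no such experiment can detect (Theorem \ref{main}). We also prove that, unless $Q$ is itself an ordinary potential, no complex scatterer gives the same data (Theorem \ref{nosim}). Thus intensities in the far zone suffice, and no quaternionic source, detector or reference body is needed. Without probes the picture is different. The amplitudes at all energies still detect the quaternionic part of $Q$, when it is bounded, and give its modulus (Theorem \ref{high}), but not its phase. At a single energy $Q$ can be completely invisible (Theorem \ref{transp}).

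For ordinary compactly supported potentials, uniqueness at a fixed energy is the theorem of Novikov, Nachman and Ramm, \cite{novikov}, \cite{nachman}, \cite{ramm}, based on the exponentially growing solutions of Faddeev and of Sylvester and Uhlmann, \cite{su}. It extends to matrix potentials when all the channels are observed, \cite{eskin}, and the transparent ordinary potentials of \cite{sabatier}, \cite{gn} do not have compact support. The difficulty in our case is that $T$ is equivalent to a system of two equations, one of which is a closed channel at every energy, so that only one entry of a $2\times2$ Green matrix is observed. The key observation is that an ordinary probe acts on the closed channel as well. The first order response gives the product of the two off-diagonal entries, and the second order response gives the last entry, up to a gauge which depends on the point. The singularity of that entry on the diagonal forces the gauge to be constant.

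Finally, we recall the closest related work. Quaternionic scattering has been studied for explicit one dimensional models, \cite{dm}, \cite{ddn}, and the inverse problem with closed channels for radial systems, see \cite{baye}. The use of known scatterers to recover a lost phase goes back, in inverse scattering, to \cite{novikov16}, \cite{zg}, \cite{jlz}. The high energy limit in Theorem \ref{high} is the classical Born approximation, carried one step further for the optical potential of \cite{adler88}, and Lemma \ref{riccati} is a variant of the construction of Simon's $A$-function, \cite{simon}. To our knowledge, the four theorems above are new.

\section{Preliminary results}

\subsection{The quaternionic evolution operator}

We identify $\cc$ with $\rr+i\rr\subset\hh$. The symbols $^T$ and $^*$ denote the transpose and the conjugate transpose of complex matrices.

\begin{definition}
A quaternionic potential is a compactly supported function $Q\in L^2(\rr^3,\hh)$ with $\Re Q=0$. We write $Q=iV+jiW$, with $V$ real and $W$ complex, and we say that $Q$ is ordinary if $W=0$. Two potentials are gauge equivalent if $\wt Q=e^{i\theta}Qe^{-i\theta}$ for a constant $\theta\in\rr$, that is, if $\wt V=V$ and $\wt W=e^{-2i\theta}W$.
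\end{definition}

\noindent
Write $\Psi=u+jv$ with $u,v$ complex, and set $\psi=(u,v)^T$. Since $zj=j\bar z$ for $z\in\cc$, the function $T\Psi$ corresponds to $iH\psi$, where
\begin{equation}\label{H}
H=-\sigma\Delta+\Vv,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Vv=\begin{pmatrix}V&\ov W\\ W&-V\end{pmatrix}.
\end{equation}
The operator $H$ is self-adjoint on the Sobolev space $H^2$, and $e^{-tT}$ corresponds to $e^{-itH}$. We will not distinguish between $Q$ and $\Vv$.

\begin{remark}{\rm
Adler's theorem can be seen as follows. The resolvents of $H$ and of $-\sigma\Delta$ differ by a product of two Hilbert--Schmidt operators. Hence the wave operators exist and are complete, \cite[Theorem XI.9]{rs}. The scattering operator commutes with $-\sigma\Delta$, so it commutes with its sign $\sigma$, and therefore with left multiplication by $i$. In the sequel we only use the stationary description of scattering.}
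\end{remark}

\subsection{The scattering amplitude}

Fix $\kappa>0$, and a compact set $K\subset\rr^3$ whose complement $\Omega$ is connected. The eigenvalue equation $T\Psi=\Psi i\kappa^2$, attached to the sphere of the $S$-spectrum through $i\kappa^2$, reads $(L+\Vv)\psi=0$ with $L=-\sigma\Delta-\kappa^2$. The outgoing fundamental solution of $L$ is
$$
R=\diag(g_+,-g_-),\qquad g_+(x)=\frac{e^{i\kappa|x|}}{4\pi|x|},\qquad g_-(x)=\frac{e^{-\kappa|x|}}{4\pi|x|}.
$$
Convolution with $R$, also denoted by $R$, maps $L^2(K)^2$ into $H^2_{\rm loc}$, and is compact with values in $C(K)^2$. Functions in $L^2(K)$ are extended by zero.

\begin{definition}(Scatterers)
A scatterer in $K$ is a bounded operator $\Vv:C(K)^2\to L^2(K)^2$. It is local if it is the multiplication by a matrix of functions in $L^2(K)$, and complex if it has the form $\diag(U,0)$. It is regular if $I+R\Vv$ is injective, hence invertible, on $C(K)^2$. In this case we set
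$$
\Tt=\Vv(I+R\Vv)^{-1},\qquad G=R-R\Tt R,
$$
and we call $G$ the Green matrix of $\Vv$.
\end{definition}

\noindent
For $f\in L^2$ with compact support, $Gf$ is the only continuous solution of $\psi=R(f-\Vv\psi)$. The map $y\mapsto R(\cdot-y)\in C(K)^{2\times2}$ is real analytic on $\Omega$. Therefore
\begin{equation}\label{analytic}
G(x,y)-R(x-y)\ \text{ is real analytic on }\ \Omega\times\Omega .
\end{equation}
In particular $G_{12}$ and $G_{21}$ are real analytic there.

\begin{definition}(The scattering amplitude)
Let $\Vv$ be regular. For $\omega,\omega'\in S^2$ let $\phi_\omega(x)=(e^{i\kappa\omega\cdot x},0)^T$, and define
$$
\psi_\omega=\phi_\omega-R\Tt\phi_\omega,\qquad
A(\omega',\omega)=-\frac1{4\pi}\int\phi_{-\omega'}^T\,\Tt\phi_\omega\,dx .
$$
The function $A$ is the scattering amplitude, and $|A|^2$ is the cross section.
\end{definition}

\noindent
As $r\to\infty$, the first component of $\psi_\omega-\phi_\omega$ at $r\omega'$ is $A(\omega',\omega)e^{i\kappa r}/r+O(r^{-2})$, while the second decays exponentially.

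\begin{remark}\label{symm}{\rm Let $\Vv$ be regular.

i) If $C=\diag(1,c)$ with $c\neq0$ constant, then $C$ commutes with $R$. Hence $C\Vv C^{-1}$ is regular, with Green matrix $CGC^{-1}$ and amplitude $A$.

ii) If $\Vv$ is local, the symmetry of $R$ and the Fredholm alternative show that $\Vv^T$ is regular, with Green matrix $G(y,x)^T$ and amplitude $A(-\omega,-\omega')$. For a quaternionic potential, transposition replaces $W$ by $\ov W$.}
\end{remark}

\begin{lemma}\label{flux}
Let $\Vv$ be a quaternionic potential supported in $K$, let $f=(0,f_2)^T\in L^2$ have compact support, and let $\psi=(u,v)^T$ be a continuous solution of $\psi=R(f-\Vv\psi)$. Then $u=0$ in $\Omega$ if and only if $\Im\int\bar f_2v\,dx=0$.
\end{lemma}
\begin{proof}
Set $h=f-\Vv\psi$. The matrix $\Vv$ is Hermitian, $g_-$ is real, and $\Im g_+(x)=\frac{\kappa}{16\pi^2}\int_{S^2}e^{i\kappa\omega\cdot x}d\omega$. Thus
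$$
\Im\int\bar f_2v=\Im\int h^*Rh=\kappa\int_{S^2}\Big|\frac1{4\pi}\int e^{-i\kappa\omega\cdot x}h_1(x)\,dx\Big|^2d\omega .
$$
The function inside the modulus is the far field of $u=g_+*h_1$. By Rellich's lemma, \cite{ck}, it vanishes if and only if $u=0$ near infinity. Since $h_1$ is supported in $K$, the function $u$ is real analytic on the connected set $\Omega$.
\end{proof}

\subsection{The case of complete data}

We recall two estimates. The first, from \cite{krs} for $g_+$ and from Young's inequality for $g_-$, is
\begin{equation}\label{krs}
\|Rf\|_{L^4}\le C\kappa^{-1/2}\|f\|_{L^{4/3}} .
\end{equation}
The second concerns the Fourier multiplier $\Gamma_\zeta$ which inverts $-\Delta-2\zeta\cdot\nabla$, where $\zeta\in\cc^3$, $\zeta\cdot\zeta=0$ and $|\zeta|\ge1$. It is bounded from $L^{6/5}$ to $L^6$ uniformly in $\zeta$, \cite{krs}, and for a ball $B$ its norm on $L^2(B)$ is $O(|\zeta|^{-1})$, \cite{su}. By interpolation,
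\begin{equation}\label{faddeev}
\|\Gamma_\zeta f\|_{L^4(B)}\le C_B|\zeta|^{-1/4}\|f\|_{L^{4/3}(B)},\qquad \operatorname{supp}f\subset\ov B .
\end{equation}

\begin{lemma}\label{cgo}
Let $\Vv$ be a local scatterer in $K$, and let $B\supset K$ be an open ball. Then:

1. For $a\in\cc^2$, $\zeta\cdot\zeta=0$ and $|\zeta|$ large, the equation $(L+\Vv)\psi=0$ has a solution $\psi=e^{\zeta\cdot x}(a+\rho)\in H^2_{\rm loc}(B)$ with $\|\rho\|_{L^4(B)}=O(|\zeta|^{-1/4})$.

2. Every compactly supported solution $\psi\in H^2(\rr^3)$ is zero.
\end{lemma}
\begin{proof}
In $B$ the equation is $-\Delta\psi+q\psi=0$, where $q=\sigma(\Vv-\kappa^2)1_B\in L^2$. Multiplication by $q$ maps $L^4$ into $L^{4/3}$, so $\Gamma_\zeta q$ has norm $O(|\zeta|^{-1/4})$ on $L^4(B)$ by (\ref{faddeev}). For 1 we solve $\rho=-\Gamma_\zeta q(a+\rho)$. Elliptic regularity gives successively $\psi\in W^{2,4/3}_{\rm loc}\subset L^{12}_{\rm loc}$, then $\psi\in W^{2,12/7}_{\rm loc}\subset L^\infty_{\rm loc}$, and then $\psi\in H^2_{\rm loc}$. For 2 we enlarge $B$ so that it contains the support of $\psi$. Then $w=e^{-\zeta\cdot x}\psi$ satisfies $w=-\Gamma_\zeta qw$, and so $w=0$.
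\end{proof}

\noindent
A scalar kernel has finite rank if it is a finite sum of products $a(x)b(y)$. We need the following form of the uniqueness theorem of \cite{su}, in which an error of finite rank is allowed.

\begin{theorem}\label{rank}
Let $\Vv$ and $\wt\Vv$ be regular local scatterers in $K$. If all the entries of $G-\wt G$ have finite rank on $\Omega\times\Omega$, then $\Vv=\wt\Vv$.
\end{theorem}
\begin{proof}
Take a ball $B\supset K$ and $\chi\in C_c^\infty(B)$ equal to $1$ near $K$. Let $(L+\Vv)\psi=0$ and $(L+\wt\Vv^T)\wt\psi=0$ in $B$. The functions $f=(L+\Vv)(\chi\psi)$ and $\tilde f=(L+\wt\Vv^T)(\chi\wt\psi)$ have compact support in $\Omega$, and $Gf=\chi\psi$. Moreover $(L+\wt\Vv)(G-\wt G)f=(\wt\Vv-\Vv)\psi$. Integrating against $\chi\wt\psi$ we get
\begin{equation}\label{bilinear}
\int\wt\psi^T(\wt\Vv-\Vv)\psi\,dx=\int\tilde f^T(G-\wt G)f\,dx .
\end{equation}
Hence the left hand side is a bilinear form of some finite rank $N$ in $(\wt\psi,\psi)$.

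Fix $a,b\in\cc^2$ and an orthonormal basis $e_1,e_2,e_3$ of $\rr^3$. For $s\in\rr$ and $\tau>|s|$ set
$$
\zeta(s)=\tau e_1+i\big(\sqrt{\tau^2-s^2}\,e_2+se_3\big).
$$
Take for $\psi$ the solution of Lemma \ref{cgo} with data $a,\zeta(s)$, and for $\wt\psi$ the one with data $b,-\zeta(s')$. As $\tau\to\infty$, the left hand side of (\ref{bilinear}) tends to $F(s-s')$, where
$$
F(s)=\int e^{ise_3\cdot x}\,b^T(\wt\Vv-\Vv)a\,dx .
$$
All the minors of order $N+1$ of the kernel $F(s-s')$ therefore vanish, and some translates of $F$ satisfy a nontrivial relation $\sum c_mF(\cdot-s_m)=0$. Now $F$ is the Fourier transform of a function $\mu\in L^1(\rr)$, and the relation says that $\mu(t)\sum c_me^{-is_mt}=0$ almost everywhere. Thus $F=0$. As $a$, $b$ and $e_3$ are arbitrary, $\wt\Vv=\Vv$.
\end{proof}

\section{Inverse scattering for quaternionic potentials}

Theorem \ref{rank} requires the four entries of $G$, whereas the amplitude only carries $G_{11}$. We will obtain the other three from the response to ordinary potentials. In this section $D$ is an open ball with $\ov D\subset\Omega$, so that $\Omega\setminus\ov D$ is connected, and $O$ is a nonempty open subset of $S^2\times S^2$.

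\begin{definition}(Probes)
A probe in $D$ is a real function $P\in C_c(D)$. If $\Vv$ is a scatterer in $K$, the superscript $P$ denotes the objects attached to the scatterer $\Vv+\sigma P$ in $K\cup\ov D$.
\end{definition}

\noindent
For a quaternionic potential this amounts to replacing $Q$ by $Q+iP$. For a complex scatterer, $A^P$ is the usual amplitude of $-\Delta+U+P$. If $\Vv$ is regular and $\|P\|_\infty$ is small, then $\Vv+\sigma P$ is regular and
\begin{equation}\label{born}
G^P=\sum_{n\ge0}(-G\sigma P)^nG,\qquad \psi^P_\omega=\sum_{n\ge0}(-G\sigma P)^n\psi_\omega .
\end{equation}
Since $\Vv G=\Tt R$, we also have
\begin{equation}\label{bornA}
A^P(\omega',\omega)=A(\omega',\omega)-\frac1{4\pi}\int_D\psi^\flat_{\omega'}\,\sigma P\,\psi^P_\omega\,dz,
\end{equation}
where $\psi^\flat_{\omega'}$ is the row vector
$$
\psi^\flat_{\omega'}(z)=\phi_{-\omega'}(z)^T-\int\phi_{-\omega'}^T\,\Tt R(\cdot-z),\qquad z\in\Omega .
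$$
The next lemma shows that no energy has to be excluded.

\begin{lemma}\label{regul}
Let $Q$ be a quaternionic potential supported in $K$, and let $P\ge0$ be a nonzero probe. Then $Q+itP$ is regular for all sufficiently small real $t\ne0$.
\end{lemma}
\begin{proof}
Otherwise there are $t_n\to0$, $t_n\neq0$, and solutions of $\psi_n=-R(\Vv+t_n\sigma P)\psi_n$ of norm $1$ in $C(K\cup\ov D)^2$. By compactness a subsequence converges to a nonzero solution $\psi=(u,v)^T$ of $\psi=-R\Vv\psi$. By Lemma \ref{flux} with $f=0$, we have $u=0$ in $\Omega$, and the first component of $\psi_n$ has compact support. The second components decay exponentially, so $\psi,\psi_n\in H^2$. The symmetry of $L+\Vv$ gives $t_n\int P\psi^*\sigma\psi_n=0$. Dividing by $t_n$ and passing to the limit we get $\int P|v|^2=0$. By analyticity $v=0$ in $\Omega$. Then $\psi$ has compact support, which contradicts Lemma \ref{cgo}.
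\end{proof}

\noindent
We now show that the quaternionic part of the wave always reaches the exterior.

\begin{lemma}\label{offdiag}
Let $Q$ be a regular quaternionic potential supported in $K$, with $W\ne0$. Then neither $G_{12}$ nor $G_{21}$ vanishes identically on $\Omega\times\Omega$, and at least one of them has infinite rank.
\end{lemma}
\begin{proof}
The potential $\sigma\Vv\sigma$ is obtained by changing the sign of $W$, so it differs from $\Vv$. Its Green matrix is $\sigma G\sigma$, and the only nonzero entries of $G-\sigma G\sigma$ are $2G_{12}$ and $2G_{21}$. By Theorem \ref{rank} one of them has infinite rank.

It remains to see that $G_{12}\equiv0$ if and only if $G_{21}\equiv0$. By Lemma \ref{flux}, $G_{12}\equiv0$ if and only if
$$
\Im\iint f_2(x)G_{22}(x,y)f_2(y)\,dx\,dy=0\qquad\text{for all real } f_2\in C_c(\Omega).
$$
By Remark \ref{symm}, passing from $\Vv$ to $\Vv^T$ leaves this condition unchanged and replaces $G_{12}(x,y)$ by $G_{21}(y,x)$.
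\end{proof}

\noindent
The following identities contain all the information that we take from the experiment.

\begin{lemma}\label{ident}
Let $\Vv$ and $\wt\Vv$ be regular scatterers in $K$, and suppose that $|A^P|=|\wt A^P|$ on $O$ for all sufficiently small probes $P$ in $D$. Then there is a ball $D_1\subset D$ such that, for $x,y\in\Omega$ and distinct $z,z'\in D_1$, the following expressions do not change when $G$ is replaced by $\wt G$:
\begin{gather}
G_{11}(x,y)\qquad(x\neq y),\label{id0}\\
G_{12}(x,z)\,G_{21}(z,y),\label{id1}\\
G_{12}(x,z)\,G_{22}(z,z')\,G_{21}(z',y)+G_{12}(x,z')\,G_{22}(z',z)\,G_{21}(z,y).\label{id2}
\end{gather}
\end{lemma}
\begin{proof}
First we recover the phase of the amplitude. Cross sections are real analytic on $S^2\times S^2$, so the hypothesis holds for all directions. Fix $\omega\ne\omega'$ and set $m=\psi^\flat_{\omega'}\sigma\psi_\omega$. By (\ref{bornA}), the terms of first order in $P$ give
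$$
\Re\big(\ov{A(\omega',\omega)}\,m(z)\big)=\Re\big(\ov{\wt A(\omega',\omega)}\,\wt m(z)\big)
$$
for $z\in D$, and by analyticity for all $z\in\Omega$. As $|z|\to\infty$, both $m(z)$ and $\wt m(z)$ equal $e^{i\kappa(\omega-\omega')\cdot z}+o(1)$. This exponential takes every value of modulus $1$ at arbitrarily distant points, so $A(\omega',\omega)=\wt A(\omega',\omega)$. By continuity $A=\wt A$.

Now choose balls $D_1,D_2$ with disjoint closures contained in $D$. If $P$ is a small probe in $D_1$, the same argument applies to $\Vv+\sigma P$ and $\wt\Vv+\sigma P$, with probes in $D_2$. Hence $A^P=\wt A^P$.

Let $B$ be a ball containing $K\cup\ov D$. For $x,y\notin\ov B$ we have
$$
G^P_{11}(x,y)=g_+(x-y)-\int g_+(x-\cdot)\,\Tt^P_{11}\,g_+(\cdot-y).
$$
By the addition theorem for $g_+$, \cite{ck}, the functions $g_+(x-\cdot)$ and $g_+(\cdot-y)$ are uniform limits on $K\cup\ov D$ of linear combinations of the plane waves $e^{i\kappa\omega\cdot z}$. Therefore $G^P_{11}(x,y)=\wt G^P_{11}(x,y)$ for these $x,y$. We compare the terms of order $0$, $1$ and $2$ in (\ref{born}).

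The terms of order $0$, together with (\ref{analytic}), give (\ref{id0}) on $\Omega\times\Omega$. The term of order $1$ is
$$
-\int P(z)\big(G_{11}(x,z)G_{11}(z,y)-G_{12}(x,z)G_{21}(z,y)\big)dz .
$$
In view of (\ref{id0}) it gives (\ref{id1}), first for $x,y\notin\ov B$ and then, by analyticity, for all $x,y\in\Omega$. The term of order $2$ is $\iint P(z)P(z')\Theta(z,z')\,dz\,dz'$, where
$$
\Theta(z,z')=\sum_{a,b=1}^2(-1)^{a+b}\,G_{1a}(x,z)\,G_{ab}(z,z')\,G_{b1}(z',y).
$$
By polarization, $\Theta(z,z')+\Theta(z',z)$ is the same for the two scatterers. The summand with $(a,b)=(1,1)$ is a product of expressions (\ref{id0}). Each of the summands with $(a,b)=(1,2)$ and $(2,1)$ is the product of an expression (\ref{id0}) and an expression (\ref{id1}). What is left is (\ref{id2}), which again extends to all $x,y\in\Omega$.
\end{proof}

\begin{theorem}(Uniqueness at a fixed energy)\label{main}
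Let $Q$ and $\wt Q$ be quaternionic potentials supported in $K$, and let $\kappa,\varepsilon>0$. The following conditions are equivalent:

1. $|A^P|=|\wt A^P|$ on $O$ for every probe $P$ in $D$, with $\|P\|_\infty<\varepsilon$, such that $Q+iP$ and $\wt Q+iP$ are regular.

2. $Q$ and $\wt Q$ are gauge equivalent.
\end{theorem}
\begin{proof}
That 2 implies 1 follows from Remark \ref{symm}. Assume 1. By Lemma \ref{regul} we can make both potentials regular by adding to them the same small probe, supported in a small ball $D_0\subset D$. We replace $K$ by $K\cup\ov{D_0}$, and $D$ by a smaller ball away from $\ov{D_0}$. So we may assume that $Q$ and $\wt Q$ are regular, and Lemma \ref{ident} applies.

Suppose first that $W=\wt W=0$. Then $\diag(V,0)$ and $\diag(\wt V,0)$ are regular, and by (\ref{id0}) their Green matrices agree on $\Omega\times\Omega$. Theorem \ref{rank} gives $V=\wt V$.

Otherwise we may assume $W\ne0$. Consider on $\Omega$ the functions $a_z=G_{12}(\cdot,z)$ and $b_z=G_{21}(z,\cdot)$. By Lemma \ref{offdiag} and analyticity there are $x_0,y_0\in\Omega$ and a ball $D'\subset D_1$ such that $a_z(x_0)b_z(y_0)\ne0$ for $z\in D'$. The identity (\ref{id1}) says that $\tilde a_z\otimes\tilde b_z=a_z\otimes b_z$. Hence
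\begin{equation}\label{gauge}
\tilde b_z=c(z)\,b_z,\qquad \tilde a_z=c(z)^{-1}a_z\qquad(z\in D'),
\end{equation}
where $c(z)=\tilde b_z(y_0)/b_z(y_0)$ is real analytic and has no zeros. Replacing (\ref{gauge}) in (\ref{id2}) we get, for distinct $z,z'\in D'$,
$$
h(z,z')\,a_z\otimes b_{z'}+h(z',z)\,a_{z'}\otimes b_z=0,
$$
where we have set
$$
h(z,z')=G_{22}(z,z')-\frac{c(z')}{c(z)}\,\wt G_{22}(z,z').
$$
One of the kernels $G_{12}$, $G_{21}$ has rank at least $2$. Say it is $G_{12}$, the other case being symmetric. Then some minor $a_z(x_1)a_{z'}(x_2)-a_z(x_2)a_{z'}(x_1)$ is a real analytic function of $(z,z')\in\Omega\times\Omega$ which is not identically zero. On a dense subset of $D'\times D'$ the functions $a_z,a_{z'}$ are therefore linearly independent, and so are $a_z\otimes b_{z'}$ and $a_{z'}\otimes b_z$. It follows that $h(z,z')=0$ for all distinct $z,z'\in D'$.

By (\ref{analytic}), both $G_{22}$ and $\wt G_{22}$ differ from $-g_-(z-z')$ by smooth functions. Since $h=0$, the function
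$$
\Big(\frac{c(z')}{c(z)}-1\Big)\frac{e^{-\kappa|z-z'|}}{|z-z'|}
$$
extends continuously to the diagonal. Its limit along $z'=z+te$, with $|e|=1$ and $t\downarrow0$, is $e\cdot\nabla c(z)/c(z)$. This is odd in $e$ and must be independent of $e$. Thus $\nabla c=0$, and $c$ is constant on $D'$.

Let $C=\diag(1,c)$. From (\ref{id0}), (\ref{gauge}) and $h=0$ we obtain $\wt G=CGC^{-1}$ on $D'\times D'$, and by (\ref{analytic}) on $\Omega\times\Omega$. The right hand side is the Green matrix of $C\Vv C^{-1}$, so Theorem \ref{rank} gives $\wt\Vv=C\Vv C^{-1}$. This means that $\wt V=V$, $\wt W=cW$ and $\ov{\wt W}=c^{-1}\ov W$. As $W\neq0$, we have $|c|=1$.
\end{proof}

\noindent
If $-\Delta+V+\kappa^2$ is invertible, one can eliminate $v$ from the equations. Then $Q$ has the same amplitude as the complex scatterer given by the optical potential
\begin{equation}\label{optical}
U=V+\ov W(-\Delta+V+\kappa^2)^{-1}W .
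\end{equation}
No complex model of the target survives the introduction of probes.

\begin{theorem}\label{nosim}
Let $Q$ be a regular quaternionic potential supported in $K$, with $W\neq0$, and let $\wt\Vv$ be any regular complex scatterer in $K$. Then there are arbitrarily small probes $P$ in $D$ for which $|A^P|$ and $|\wt A^P|$ do not coincide on $O$.
\end{theorem}
\begin{proof}
We have $\wt G_{12}=0$. If the statement were false, (\ref{id1}) would give $G_{12}(x,z)G_{21}(z,y)=0$ for all $x,y\in\Omega$ and $z\in D_1$. By analyticity one of the factors would vanish identically, against Lemma \ref{offdiag}.
\end{proof}

\begin{remark}{\rm
These are uniqueness statements, and we claim no stability estimate. The signal (\ref{id1}) is $O(e^{-2\kappa d})$ when the probe is at a large distance $d$ from the target. This agrees with \cite{adler17}: in practice the probe has to be in the near zone, although the source and the detector do not.}
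\end{remark}

\section{The case without probes}

We begin with what can be recovered when the energy is allowed to vary.

\begin{theorem}\label{high}
Let $Q$ and $\wt Q$ be quaternionic potentials with $W$ and $\wt W$ bounded. They are regular for all large $\kappa$. If $A=\wt A$ for an unbounded set of values of $\kappa$, then $V=\wt V$ and $|W|=|\wt W|$.
\end{theorem}
\begin{proof}
Let $K$ contain both supports. By (\ref{krs}) the norm of $R\Vv$ on $L^4(K)^2$ is $O(\kappa^{-1/2})$. Thus $\Vv$ is regular for large $\kappa$, and $\psi_\omega-\phi_\omega\to0$ in $L^4(K)$, uniformly in $\omega$. The same holds for $\wt\Vv$ and $\wt\Vv^T$. Fix $\xi\in\rr^3$ and choose $\omega,\omega'$ with $\kappa(\omega-\omega')=\xi$. Then $-4\pi A(\omega',\omega)\to\int e^{i\xi\cdot x}V\,dx$, and so $V=\wt V$.

Write $\psi_\omega=(u,v)^T$, and let $\wt\psi=(\tilde u,\tilde v)^T$ solve $\wt\psi=\phi_{-\omega'}-R\wt\Vv^T\wt\psi$. The two integral equations give
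$$
-4\pi(A-\wt A)(\omega',\omega)=\int\wt\psi^T(\Vv-\wt\Vv)\psi_\omega\,dx .
$$
Let $M=(-\Delta+V+\kappa^2)^{-1}$ and $M_0=(-\Delta+\kappa^2)^{-1}$. We have $v=MWu$ and $\tilde v=M\ov{\wt W}\tilde u$, and $M$ has a symmetric kernel. Hence $A=\wt A$ implies
\begin{equation}\label{second}
\kappa^2\int\tilde u\,\ov W MWu\,dx=\kappa^2\int\tilde u\,\ov{\wt W}M\wt Wu\,dx .
\end{equation}
On $L^2$ we have $\|\kappa^2M_0\|\le1$ and $\|VM_0\|\le\|V\|_2\|g_-\|_2\to0$, so $\kappa^2\|M-M_0\|\to0$. Up to an error $o(1)$ we can therefore replace $M$ by $M_0$ in (\ref{second}), and $u,\tilde u$ by the corresponding plane waves. The operator $\kappa^2e^{-i\kappa\omega\cdot x}M_0e^{i\kappa\omega\cdot x}$ has symbol $\kappa^2/(|\eta+\kappa\omega|^2+\kappa^2)$, so it converges strongly to $\frac12$, uniformly in $\omega$. In the limit (\ref{second}) becomes $\int e^{i\xi\cdot x}|W|^2dx=\int e^{i\xi\cdot x}|\wt W|^2dx$.
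\end{proof}

\begin{remark}{\rm
The phase of $W$ is not determined, even by all energies. If $V$ and $W$ are radial, $A$ depends only on $\omega\cdot\omega'$. By Remark \ref{symm}, replacing $W$ by $\ov W$ then leaves $A$ unchanged, and in general the two potentials are not gauge equivalent.}
\end{remark}

We turn to a single energy. Let $X$ be the space of real functions on $(0,\infty)$ with
$$
\|f\|=\|(1+s)e^{s/2}f(s)\|_{L^2}<\infty,\qquad\text{and let}\qquad \hat f(\nu)=\int_0^\infty e^{-2\nu s}f(s)\,ds .
$$
Since $\|e^{s/2}f\|_{L^1}\le\|f\|$, Young's inequality gives $\|f*g\|\le2\|f\|\,\|g\|$. Thus the transforms form an algebra $\hat X$ under the pointwise product, with the norm of $X$. By the Paley--Wiener theorem, $\hat X$ consists of the functions, real on the real axis, which belong together with their derivative to the Hardy space $\mathcal H^2(\Re\nu>-1/4)$. We use the standard notation for Bessel functions.

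\begin{lemma}\label{mult}
Multiplication by $\gamma(\nu)=I_\nu(\kappa)K_\nu(\kappa)$ is bounded on $\hat X$.
\end{lemma}
\begin{proof}
The function $\gamma$ is entire and real on the real axis. It is enough to bound it on $\Re\nu\ge-1/3$, because Cauchy's estimate then bounds $\gamma'$ on $\Re\nu>-1/4$. For $\Re\nu\ge1/4$ we have $|\gamma|\le2$, by the formula $\gamma(\nu)=\int_0^\infty J_0(2\kappa\sinh s)e^{-2\nu s}ds$, see \cite[\S10.32]{nist}. In the strip $|\Re\nu|\le1/3$ we use
$$
\gamma(\nu)=\frac{\pi\,I_\nu(\kappa)\big(I_{-\nu}(\kappa)-I_\nu(\kappa)\big)}{2\sin\pi\nu},\qquad
I_{\pm\nu}(\kappa)=\frac{(\kappa/2)^{\pm\nu}}{\Gamma(1\pm\nu)}\big(1+O(|\nu|^{-1})\big).
$$
Stirling's formula gives $\gamma(\nu)=O(|\nu|^{-1}+|\nu|^{-1-2\Re\nu})$ as $|\Im\nu|\to\infty$, and this is bounded.
\end{proof}

\begin{lemma}\label{riccati}
There is a real analytic map $\mathcal N$ from a neighbourhood of $0$ in $X^{2\times2}$ to $\hat X^{2\times2}$, with $\mathcal N(M)=\hat M+O(\|M\|^2)$, which has the following property. For $\nu>0$ and $Y_0\in\rr^2$ the equation
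\begin{equation}\label{ode}
Y''=(\nu^2+M(t))\,Y,\qquad t>0,
\end{equation}
has a solution with $Y(t)=O(e^{-\nu t})$, $Y(0)=Y_0$ and $Y'(0)=-(\nu+\mathcal N(M)(\nu))Y_0$. Moreover $\mathcal N(\sigma M\sigma)=\sigma\mathcal N(M)\sigma$.
\end{lemma}
\begin{proof}
Consider the Banach space of continuous maps $t\mapsto N_t\in\hat X^{2\times2}$, $t\ge0$, with norm $\sup_te^{t/2}\|N_t\|$. In this space we solve
\begin{equation}\label{fixed}
N_t=\widehat{M(t+\cdot)}-\int_0^\infty e^{-2\nu a}\,N_{t+a}^2\,da .
\end{equation}
The first term is a bounded linear function of $M$, since $\|M(t+\cdot)\|\le e^{-t/2}\|M\|$. Multiplication by $e^{-2\nu a}$ is the right shift on $X$, and its norm is at most $(1+a)e^{a/2}$. As $\int_0^\infty(1+a)e^{a/2}e^{-a}da<\infty$, the second term is a bounded quadratic function of $N$. By the implicit function theorem, for small $M$ there is a unique small solution, and it is analytic in $M$. We set $\mathcal N(M)=N_0$. The expansion and the symmetry follow from (\ref{fixed}) and from uniqueness.

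For fixed $\nu>0$, equation (\ref{fixed}) gives $\partial_tN_t=2\nu N_t+N_t^2-M(t)$. Hence the solutions of $Y'=-(\nu+N_t(\nu))Y$ satisfy (\ref{ode}). They are $O(e^{-\nu t})$ because $N_t(\nu)=O(e^{-t/2})$.
\end{proof}

\begin{theorem}(Transparent potentials)\label{transp}
There is $\delta>0$ with the following property. Let $\kappa,r_0>0$ satisfy $\kappa r_0<\delta$, and let $W_0$ be a bounded real radial function supported in $|x|\le r_0$. For every sufficiently small real $\varepsilon$ there is a real radial $V_\varepsilon\in L^2$, supported in $|x|\le r_0$ and with $\|V_\varepsilon\|_2=O(\varepsilon^2)$, such that $Q=iV_\varepsilon+ji\,\varepsilon W_0$ is regular at the energy $\kappa^2$ and
$$
A(\omega',\omega)=0\qquad\text{for all }\omega,\omega'\in S^2 .
$$
\end{theorem}
\begin{proof}
By scaling we assume $r_0=1$. Let $V,W$ be real radial functions supported in $r=|x|\le1$. Set $r=e^{-t}$, $q(t)=r^2V(r)$ and $p(t)=r^2W(r)$. If $W$ is bounded then $p\in X$, and if $q\in X$ then
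$$
\|V\|_2^2=4\pi\int_0^\infty q(t)^2e^t\,dt\le4\pi\|q\|^2 .
$$
Let $\mathsf Y$ be a spherical harmonic of degree $\ell$, and let $\nu=\ell+\frac12$. The function $\psi=r^{-1/2}Y(t)\,\mathsf Y(x/r)$ solves $(L+\Vv)\psi=0$ in $0<r<1$ if $Y$ solves (\ref{ode}) with
$$
M=\begin{pmatrix}q-\kappa^2e^{-2t}&p\\-p&q+\kappa^2e^{-2t}\end{pmatrix}.
$$
For $\kappa$, $q$ and $p$ small we can put $N(q,p)=\mathcal N(M)$. By the symmetry in Lemma \ref{riccati}, $N(0,0)$ is diagonal, say $\diag(n,m)$. When $q=p=0$, the components of a decaying solution are multiples of $J_\nu(\kappa r)$ and $I_\nu(\kappa r)$. Together with the Wronskian relation $\kappa(I_\nu'K_\nu-I_\nu K_\nu')(\kappa)=1$, this gives
\begin{equation}\label{logder}
\frac{\kappa J_\nu'(\kappa)}{J_\nu(\kappa)}=\nu+n(\nu),\qquad
\frac{\kappa K_\nu'(\kappa)}{K_\nu(\kappa)}=\nu+m(\nu)-\frac1{\gamma(\nu)}\qquad(\nu>0).
\end{equation}
In particular $J_\nu(\kappa)\neq0$.

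For fixed $\kappa$, Lemma \ref{mult} and the Neumann series show that
$$
\Xi(q,p)=N_{11}-n-\frac{\gamma N_{12}N_{21}}{1+\gamma(N_{22}-m)}
$$
is a real analytic map from a neighbourhood of $(0,0)$ in $X\times X$ to $\hat X$. It vanishes at $(0,0)$ and is even in $p$. The fraction vanishes to second order at $(0,0)$. So, by Lemma \ref{riccati}, $\partial_q\Xi(0,0)$ differs from the isometry $q\mapsto\hat q$ by an operator of norm $O(\kappa^2)$. It is invertible if $\kappa<\delta$, and this fixes $\delta$. The implicit function theorem gives, for small $p$, a solution $q$ of $\Xi(q,p)=0$ with $\|q\|=O(\|p\|^2)$. We take for $p$ the function attached to $\varepsilon W_0$, and for $V_\varepsilon$ the potential attached to $q$. The resulting $Q$ is small in $L^2$, hence regular.

Now fix $\ell$, and take the solution $Y=(y,w)^T$ of Lemma \ref{riccati} with
$$
y(0)=1,\qquad w(0)=w_0=-\frac{\gamma N_{21}}{1+\gamma(N_{22}-m)},
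$$
all functions being evaluated at $\nu=\ell+\frac12$. Using $\Xi=0$ we obtain
\begin{align*}
-y'(0)&=\nu+N_{11}+N_{12}w_0=\nu+n,\\
-w'(0)&=N_{21}+(\nu+N_{22})w_0=(\nu+m-\gamma^{-1})\,w_0 .
\end{align*}
By (\ref{logder}), $Y$ has a $C^1$ continuation to $r>1$ given by
$$
y=J_\nu(\kappa r)/J_\nu(\kappa),\qquad w=w_0\,K_\nu(\kappa r)/K_\nu(\kappa).
$$
The corresponding $\psi$ solves $(L+\Vv)\psi=0$ in $\rr^3\setminus\{0\}$. It is $O(r^\ell)$ at the origin, so the singularity there is removable.

Let $\phi=(r^{-1/2}J_\nu(\kappa r)\mathsf Y/J_\nu(\kappa),0)^T$, which is a nonzero multiple of $\int_{S^2}\phi_\omega\mathsf Y(\omega)\,d\omega$. The first component of $\psi-\phi$ has compact support, and the second decays exponentially. Hence $\psi-\phi=RL(\psi-\phi)=-R\Vv\psi$, and the far field of the first component is zero. This means that $\int_{S^2}A(\omega',\omega)\mathsf Y(\omega)\,d\omega=0$. Since $\mathsf Y$ is an arbitrary spherical harmonic, $A=0$.
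\end{proof}

\begin{remark}{\rm
We have only shown that $V_\varepsilon$ is square integrable. In the same class, an ordinary potential with zero amplitude at one energy is zero, by the plane wave approximation in Lemma \ref{ident} and by Theorem \ref{rank}. So Theorem \ref{transp} has no complex analogue, and it shows that the probes in Theorem \ref{main} are necessary. We leave open the description of all the phases of $W$ which are compatible with the amplitudes at all energies when no probe is used.}
\end{remark}

\end{document}
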